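\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\def\kk{\Bbbk}
\def\m{\mathfrak m}
\def\III{\mathbb I}
\def\OO{\mathcal O}
\def\UU{\mathcal U}
\def\WW{\mathcal W}
\def\HT{H_{T}}
\def\CT{C_{T}}
\def\hHT{H^{T\!}}
\def\hCT{C^{T\!}}
\def\AB{AB}

\begin{document}

\title[Orbit filtration and universal coefficients]{Orbit filtration and universal coefficients:\\ a short proof of the Allday--Franz--Puppe theorem}
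\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let a torus \(T\) act on a ``nice'' space \(X\).
  Allday, Franz and Puppe proved that the spectral sequence of the orbit filtration
  agrees, from the second page on, with the universal coefficient spectral sequence
  relating equivariant homology to \(\HT^{*}(X)\).
  We give a short proof under the same hypotheses.
  The evaluation map from equivariant cochains to their double dual
  induces a natural morphism between the two spectral sequences.
  The five lemma then reduces the theorem to a single stratum,
  where each of them has only one column.
\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a space with an action of the torus \(T\cong(S^{1})^{r}\),
subject to the mild conditions in Assumption~\ref{ass:spaces}.
We take coefficients in a field of characteristic~\(0\) and put \(R=H^{*}(BT)\).
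The orbits of dimension at most \(p\) form a closed subspace \(X_{p}\),
and the filtration by these skeleta gives rise to the Atiyah--Bredon sequence
\begin{equation}
  \label{eq:AB}
  0\to\HT^{*}(X)\to\HT^{*}(X_{0})\to\HT^{*+1}(X_{1},X_{0})\to\cdots\to\HT^{*+r}(X_{r},X_{r-1})\to0.
\end{equation}
It is exact when \(\HT^{*}(X)\) is a free \(R\)-module, by work of
Atiyah~\cite{Atiyah} and Bredon~\cite{Bredon}.
Allday, Franz and Puppe described what happens in general
in terms of the equivariant homology \(\hHT_{*}(X)\),
which is computed by the \(R\)-dual of the equivariant cochain complex.
Their main result~\cite[Thm.~4.8]{AFP1} is the following.

\begin{theorem}
  \label{thm:main}
  The spectral sequence of the orbit filtration,
  \begin{equation*}
    E_{1}^{p}=\HT^{*}(X_{p},X_{p-1})\;\Rightarrow\;\HT^{*}(X),
  \end{equation*}
  and the universal coefficient spectral sequence,
  \begin{equation*}
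    E_{2}^{p}=\Ext_{R}^{p}(\hHT_{*}(X),R)[p]\;\Rightarrow\;\HT^{*}(X),
  \end{equation*}
  are isomorphic from the \(E_{2}\)~page on. The isomorphism is \(R\)-linear,
  natural in \(X\) and compatible with the identity of \(\HT^{*}(X)\).
\end{theorem}

Write \(\AB^{*}(X)\) for the complex \eqref{eq:AB} without the term \(\HT^{*}(X)\).
Looking only at the \(E_{2}\)~terms, one obtains \cite[Thms.~1.2 and~5.1]{AFP1}:

\begin{corollary}
  \label{cor:ext}
  For all \(j\ge0\) there is a natural isomorphism of \(R\)-modules
  \begin{equation*}
    H^{j}(\AB^{*}(X))\cong\Ext_{R}^{j}(\hHT_{*}(X),R).
  \end{equation*}
  It turns the restriction \(\HT^{*}(X)\to H^{0}(\AB^{*}(X))\)
  into the canonical map from \(\HT^{*}(X)\) to \(\Hom_{R}(\hHT_{*}(X),R)\).
  If \(X\) is a Poincar\'e duality space of formal dimension \(n\), there is also
  an isomorphism \(H^{j}(\AB^{*}(X))\to\Ext_{R}^{j}(\HT^{*}(X),R)\) of degree \(-n\).
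\end{corollary}

The original proof of Theorem~\ref{thm:main} compares both spectral sequences with a third one.
To do so, it filters their pages again and analyses seven auxiliary spectral sequences.
The same authors later found a more direct proof of the first isomorphism
in Corollary~\ref{cor:ext} \cite[Sec.~5.1]{AFP2},
based on the long exact \(\Ext\)~sequences
of certain short exact sequences in equivariant homology.
It is the shortest earlier argument known to us,
and it concerns the \(E_{2}\)~terms only.
See \cite{Franz:nonab} and~\cite{AFP3} for versions of the theory for other groups and coefficients.

The purpose of this note is to prove the full theorem in two short steps.
\begin{enumerate}
\item We enlarge the filtration defining the universal coefficient spectral sequence,
  without changing its \(E_{1}\)~page, so that the evaluation map becomes a filtered map.
  This gives a morphism between the two spectral sequences.
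  Naturality and compatibility with all differentials are then automatic.
\item On the \(E_{1}\)~pages this morphism is a natural chain map
  between two complexes that can be built up one stratum at a time.
  For a single stratum it is a quasi-isomorphism
  because both \(E_{2}\)~pages have one column and the abutments agree.
  The five lemma does the rest.
\end{enumerate}
These steps are Sections~\ref{sec:morphism} and~\ref{sec:proof}.
They need no auxiliary spectral sequence, no description of any differential
and no long exact \(\Ext\)~sequence for the skeleta of \(X\) beyond the one in the five lemma.

We use no result of \cite{AFP1},~\cite{AFP2} or~\cite{AFP3},
but we do borrow ideas.
The structure of \(\HT^{*}(X_{p},X_{p-1})\) goes back to Atiyah~\cite[Lecture~7]{Atiyah}.
The facts proved in Section~\ref{sec:orbits}
and the use of the minimal injective resolution of \(R\) are from~\cite[Sec.~4]{AFP1}.
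Our enlarged filtration is the sum of the two filtrations whose intersection is used there.
That the short exact sequences~\eqref{eq:short} should drive the proof is the point of~\cite[Sec.~5.1]{AFP2}.
Comparisons of a geometric with a homological filtration also occur in other contexts,
see Maunder~\cite{Maunder} and de~Cataldo--Migliorini~\cite{dCM}.
Our contribution is the argument formed by the two steps above.

\medbreak

Sections~\ref{sec:algebra} and~\ref{sec:equivariant} set up the two spectral sequences
and state the classical results that we quote.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
In Section~\ref{sec:consequences} we deduce Corollary~\ref{cor:ext} and, for completeness,
the characterization of partial exactness of \eqref{eq:AB} by syzygies.

\section{Algebraic background}
\label{sec:algebra}

\subsection{Standing assumptions}

We fix a field \(\kk\) of characteristic~\(0\) and a polynomial ring \(R\) over \(\kk\)
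on \(r\) generators of degree~\(2\). The ideal they generate is \(\m\).
Modules are graded, differentials raise degrees by~\(1\),
and \(\Hom_{R}\) is the sum of the spaces of homogeneous maps of all degrees.
The shift \(M[l]\) raises the degrees in \(M\) by \(l\).

A finite decreasing filtration \(\mathcal F\) of a dg~\(R\)-module has a convergent spectral sequence
with \(E_{1}^{p}(\mathcal F)=H(\mathcal F^{p}/\mathcal F^{p+1})\).
We display only the column index \(p\) and grade each column by total degree.
No infinite filtrations will occur.

\subsection{The injective resolution}

Let
\begin{equation*}
  0\to R\to I^{0}\to I^{1}\to\dots\to I^{r}\to0
\end{equation*}
be the minimal graded injective resolution of \(R\).
By a theorem of Bass~\cite{Bass}, all associated primes of \(I^{q}\) have height \(q\);
see \cite[Sec.~3.6]{BH} for the graded version. Hence
\begin{equation}
  \label{eq:bass}
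  \Hom_{R}(M,I^{q})=0\quad\text{if an ideal of height \(>q\) annihilates \(M\).}
\end{equation}
We regard the resolution as a dg~module \(\III=\bigoplus_{q}I^{q}[q]\),
with dg~submodules \(\III^{\ge p}=\bigoplus_{q\ge p}I^{q}[q]\).

Let \(C\) be a dg~\(R\)-module, and filter \(\Hom_{R}(C,\III)\) by
\(\UU^{p}=\Hom_{R}(C,\III^{\ge p})\).
Since the functors \(\Hom_{R}(-,I^{p})\) are exact,
\begin{equation}
  \label{eq:uct}
  E_{1}^{p}(\UU)=\Hom_{R}(H(C),I^{p})[p],
  \qquad
  E_{2}^{p}(\UU)=\Ext_{R}^{p}(H(C),R)[p].
\end{equation}
If \(C\) is free as a graded module, then
\begin{equation}
  \label{eq:free}
  \Hom_{R}(C,R)\to\Hom_{R}(C,\III)\quad\text{is a quasi-isomorphism,}
\end{equation}
because \(\Hom_{R}(C,-)\) turns the resolution into a finite exact sequence of complexes.

\subsection{Modules of type \texorpdfstring{\(p\)}{p}}

We say that an \(R\)-module is \emph{of type~\(p\)} if it is a finite direct sum
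of modules \(R\otimes_{S}V\). Here \(S\subset R\) is a subalgebra generated
by \(p\) linearly independent elements of degree~\(2\),
and \(V\) is an \(S\)-module of finite dimension over \(\kk\).
Both may vary from summand to summand.

\begin{lemma}
  \label{lem:type}
  Let \(M\) be of type \(p\).
  \begin{enumerate}
  \item \label{t1} \(M\) is annihilated by an ideal of height \(p\)
    and has a finite free resolution of length at most \(p\).
    In particular, \(\Ext_{R}^{q}(M,R)=0\) for \(q\ne p\).
  \item \label{t2} \(\Ext_{R}^{p}(M,R)\) is of type \(p\) and embeds into \(\Hom_{R}(M,I^{p})\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  We may assume \(M=R\otimes_{S}V\).
  Some power of the ideal \(S^{>0}\) annihilates \(V\),
  and this power generates an ideal of height \(p\) in \(R\).
  So \(\Hom_{R}(M,I^{q})=0\) for \(q<p\) by \eqref{eq:bass}.
  This gives the vanishing of \(\Ext^{q}_{R}(M,R)\) for \(q<p\) and the embedding in~\eqref{t2}.

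  By Hilbert's syzygy theorem, \(V\) has a resolution of length at most \(p\)
  by finitely generated free \(S\)-modules. As \(R\) is free over \(S\), tensoring with \(R\)
  gives a resolution of \(M\) and shows
  \(\Ext_{R}^{p}(M,R)=R\otimes_{S}\Ext_{S}^{p}(V,S)\).
  The module \(\Ext_{S}^{p}(V,S)\) is finitely generated and annihilated by a power of \(S^{>0}\),
  hence finite-dimensional.
\end{proof}

\section{Equivariant homology and cohomology}
\label{sec:equivariant}

\subsection{Standing assumptions}

From now on \(R=H^{*}(BT;\kk)\). We put \(X_{-1}=\emptyset\)
and write \(T_{x}^{0}\) for the identity component of the isotropy group of \(x\in X\).
Our hypotheses are those of~\cite{AFP1}.

\begin{assumption}
  \label{ass:spaces}
  The \(T\)-space \(X\) is Hausdorff, second-countable, locally compact and finite-dimensional.
  All skeleta \(X_{p}\), including \(X_{r}=X\), are locally contractible.
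  The vector space \(H^{*}(X)\) is finite-dimensional,
  and only finitely many subtori \(T_{x}^{0}\) occur.
\end{assumption}

Then every \(H^{*}(X_{p})\) is finite-dimensional \cite[Prop.~4.1.14]{AP}.
Below, \((A,B)\) always denotes a \emph{pair of skeleta} \((X_{b},X_{a})\) with \(-1\le a\le b\le r\).

\subsection{The singular Cartan model}

Choose a basis \((t_{i})\) of \(H^{2}(BT)\) and primitive cycles \(a_{i}\in C_{1}(T)\),
for instance loops, that represent the dual basis of \(H_{1}(T)\).
The equivariant cochain complex is built from normalized singular cochains as
\begin{equation*}
  \CT^{*}(A,B)=C^{*}(A,B)\otimes R,
  \qquad
  d(\gamma\otimes f)=d\gamma\otimes f+\sum_{i}a_{i}\cdot\gamma\otimes t_{i}f.
\end{equation*}
Its dual \(\hCT_{*}(A,B)=\Hom_{R}(\CT^{*}(A,B),R)\) has cohomology \(\hHT_{*}(A,B)\) by definition.
The short exact cochain sequence of a triple splits as a sequence of graded \(R\)-modules,
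so its dual is exact as well.

We quote three classical facts.
\begin{enumerate}
\item[(F1)] With the \(R\)-bilinear extension of the cup product, \(\CT^{*}(A,B)\) is a dg~algebra,
  and its cohomology is naturally isomorphic to the Borel cohomology \(\HT^{*}(A,B)\)
  as an \(R\)-algebra \cite[Thm.~7.5]{FHT},~\cite[Thm.~5.1]{Franz:koszul}.
\item[(F2)] \(\CT^{*}(A,B)\) is homotopy equivalent over \(R\) to
  a dg~module \(F=H^{*}(A,B)\otimes R\) with \(dF\subset\m F\),
  the minimal Hirsch--Brown model \cite[Cor.~B.2.4]{AP}.
  In particular, \(\HT^{*}(A,B)\) and \(\hHT_{*}(A,B)\) are finitely generated.
\item[(F3)] Let a torus \(L\) act on a finite-dimensional, locally compact, separable metrizable space \(Y\),
  with finitely many subtori \(L_{y}^{0}\).
  Suppose that all isotropy groups outside a closed invariant subset \(Z\) are finite.
  Then each class in the Alexander--Spanier cohomology \(H_{L}^{*}(Y,Z)\)
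  is annihilated by a power of \(H^{>0}(BL)\).
  This is a case of the localization theorem \cite[Sec.~3.2]{AP}.
\end{enumerate}

\subsection{Universal coefficients}

Put
\begin{equation*}
  D(A,B)=\Hom_{R}(\hCT_{*}(A,B),\III).
\end{equation*}
Evaluation, followed by the inclusion \(R\subset I^{0}\), is a natural map of dg~modules
\begin{equation*}
  \ev\colon\CT^{*}(A,B)\to D(A,B),
  \qquad
  \ev(\gamma)(c)=(-1)^{|\gamma||c|}c(\gamma).
\end{equation*}

\begin{lemma}
  \label{lem:ev}
  The map \(\ev\) is a quasi-isomorphism.
\end{lemma}

\begin{proof}
  The map makes sense for any dg~module in place of \(\CT^{*}(A,B)\),
  and the functor \(\Hom_{R}(\Hom_{R}(-,R),\III)\) preserves homotopy equivalences.
  By (F2) we may therefore replace \(\CT^{*}(A,B)\) by a finitely generated free module \(F\).
  Such an \(F\) equals its double dual, and \eqref{eq:free} applies to \(C=\Hom_{R}(F,R)\).
\end{proof}

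Thus the filtration \(\UU\) of \(D(A,B)\) has a spectral sequence converging to \(\HT^{*}(A,B)\),
with first pages given by \eqref{eq:uct}.
This is the universal coefficient spectral sequence of Theorem~\ref{thm:main}.
(From \(E_{2}\) on it does not depend on the injective resolution,
since any two are homotopy equivalent.)

\section{The main result}
\label{sec:main}

\subsection{The orbit filtration}
\label{sec:orbits}

For \(0\le p\le r\) we abbreviate
\begin{equation*}
  M_{p}=\HT^{*}(X_{p},X_{p-1}),
  \qquad
  N_{p}=\hHT_{*}(X_{p},X_{p-1}).
\end{equation*}

\begin{proposition}
  \label{prop:strata}
  Both \(M_{p}\) and \(N_{p}\) are of type \(p\), and \(N_{p}\cong\Ext_{R}^{p}(M_{p},R)[p]\).
\end{proposition}

\begin{proof}
  As the skeleta are locally contractible, we may compute \(M_{p}\)
  by Alexander--Spanier cohomology, using compact approximations of \(ET\).
  Let \(K\) run through the subtori \(T_{x}^{0}\) of rank \(r-p\).
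  The closed sets \(X^{K}\) cover \(X_{p}\) together with \(X_{p-1}\),
  and any two of them meet inside \(X_{p-1}\).
  Strong excision \cite[Thm.~6.6.5]{Spanier} gives
  \begin{equation*}
    M_{p}=\bigoplus_{K}\HT^{*}(X^{K},X^{K}\cap X_{p-1}).
  \end{equation*}
  Fix \(K\) and a splitting \(T=K\times L\).
  Since \(K\) acts trivially on \(X^{K}\), the K\"unneth formula identifies
  the corresponding summand with \(R\otimes_{S}V\), where
  \begin{equation*}
    S=H^{*}(BL),\qquad V=H_{L}^{*}(X^{K},X^{K}\cap X_{p-1}).
  \end{equation*}
  The \(S\)-module \(V\) is finitely generated because \(M_{p}\) is finitely generated over \(R\).
  The isotropy groups of \(L\) on \(X^{K}\setminus X_{p-1}\) are finite,
  so \(V\) is finite-dimensional by (F3). Hence \(M_{p}\) is of type \(p\).

  For \(C=\CT^{*}(X_{p},X_{p-1})\), the spectral sequence \eqref{eq:uct} converges to \(N_{p}\) by \eqref{eq:free}.
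  By Lemma~\ref{lem:type}, its \(E_{2}\)~page is the single column \(\Ext_{R}^{p}(M_{p},R)[p]\),
  which is of type \(p\).
\end{proof}

\begin{corollary}
  \label{cor:strata}
  We have
  \begin{equation}
    \label{eq:vanish}
    \Hom_{R}(\hHT_{*}(X_{b},X_{a}),I^{q})=0\qquad\text{for \(q\le a\le b\),}
  \end{equation}
  and for \(0\le p\le r\) the following sequence is exact:
  \begin{equation}
    \label{eq:short}
    0\to N_{p}\to\hHT_{*}(X,X_{p-1})\to\hHT_{*}(X,X_{p})\to0.
  \end{equation}
\end{corollary}

\begin{proof}
  By \eqref{eq:bass}, the exact functor \(\Hom_{R}(-,I^{q})\) kills \(N_{s}\) for all \(s>q\).
  This gives \eqref{eq:vanish} by induction on \(b\), using the long exact sequences of triples.

  Let \(Q=\hHT_{*}(X,X_{p})\). Up to a shift, \(N_{p}\) embeds into \(\Hom_{R}(M_{p},I^{p})\), and
  \begin{equation*}
    \Hom_{R}(Q,\Hom_{R}(M_{p},I^{p}))=\Hom_{R}(M_{p},\Hom_{R}(Q,I^{p}))=0
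  \end{equation*}
  by \eqref{eq:vanish}. So the boundary map \(Q\to N_{p}\) is zero.
\end{proof}

\subsection{A morphism of spectral sequences}
\label{sec:morphism}

We filter a pair of skeleta \((A,B)=(X_{b},X_{a})\) by the skeleta \(A_{p}=B\cup(A\cap X_{p})\).
The orbit filtration of \(\CT^{*}(A,B)\) is \(\OO^{p}=\CT^{*}(A,A_{p-1})\).
Its \(E_{1}\)~page, with the \(p\)-th column shifted by \(-p\), is a complex \(\AB^{*}(A,B)\) with
\begin{equation}
  \label{eq:ABpair}
  \AB^{p}(A,B)=
  \begin{cases}
    M_{p}[-p] & \text{if \(a<p\le b\),}\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}

The map \(\ev\) does not send \(\OO^{p}\) to \(\UU^{p}\). We therefore enlarge
\begin{align*}
  \UU^{p}&=\bigl\{\,f\in D(A,B)\bigm| f\bigl(\hCT_{*}(A,B)\bigr)\subset\III^{\ge p}\,\bigr\}\\
  \shortintertext{to}
  \WW^{p}&=\bigl\{\,f\in D(A,B)\bigm| f\bigl(\hCT_{*}(A_{p-1},B)\bigr)\subset\III^{\ge p}\,\bigr\}.
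\end{align*}
This is again a decreasing filtration by dg~submodules, with \(\WW^{0}=D(A,B)\) and \(\WW^{r+1}=0\).
If \(\gamma\in\OO^{p}\), then \(\ev(\gamma)\) vanishes on \(\hCT_{*}(A_{p-1},B)\).
We thus have filtered maps
\begin{equation}
  \label{eq:zigzag}
  \bigl(\CT^{*}(A,B),\OO\bigr)\xrightarrow{\;\ev\;}\bigl(D(A,B),\WW\bigr)
  \xleftarrow{\;\mathrm{id}\;}\bigl(D(A,B),\UU\bigr).
\end{equation}

\begin{lemma}
  \label{lem:UW}
  The second map in \eqref{eq:zigzag} induces an isomorphism of spectral sequences from the \(E_{1}\)~page on.
\end{lemma}

\begin{proof}
  It suffices to show that each \(\WW^{p}/\UU^{p}\) is acyclic.
  The projection \(\III\to\III/\III^{\ge p}\) splits as a map of graded modules,
  so composing with it gives
  \begin{equation*}
    \WW^{p}/\UU^{p}=\Hom_{R}\bigl(\hCT_{*}(A,A_{p-1}),\III/\III^{\ge p}\bigr).
  \end{equation*}
  This complex is an iterated extension of the complexes \(\Hom_{R}(\hCT_{*}(A,A_{p-1}),I^{q}[q])\) with \(q<p\).
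  Either \(A_{p-1}=A\), or \(A_{p-1}=X_{s}\) for some \(s\ge p-1\).
  So all of them are acyclic by \eqref{eq:vanish}.
\end{proof}

Hence \eqref{eq:zigzag} defines a morphism of spectral sequences of \(R\)-modules
\begin{equation*}
  \Phi_{s}\colon E_{s}(\OO)\to E_{s}(\WW)\cong E_{s}(\UU),\qquad s\ge1,
\end{equation*}
compatible with the isomorphism \(H(\ev)\) of the abutments.
Inclusions of pairs of skeleta preserve all three filtrations.
So do equivariant maps \(X\to X'\), as they cannot raise the dimension of an orbit.
Therefore \(\Phi\) is natural with respect to both.

\subsection{Reduction to a single stratum}
\label{sec:proof}

By \eqref{eq:uct}, the first page of \(\Phi\) is a map of complexes
\begin{equation*}
  \Phi_{1}\colon\AB^{*}(A,B)\to\Hom_{R}(\hHT_{*}(A,B),I^{*}).
\end{equation*}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We have to show that \(\Phi_{1}\) is a quasi-isomorphism for \((A,B)=(X,\emptyset)\).
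  Then \(\Phi_{2}\) is an isomorphism, and so are all later \(\Phi_{s}\).

  Consider first the pair \((X_{p},X_{p-1})\).
  The page \(E_{2}(\OO)\) is concentrated in column \(p\) by \eqref{eq:ABpair}.
  The same holds for \(E_{2}(\UU)\) by Lemma~\ref{lem:type}, because \(N_{p}\) is of type \(p\).
  In both spectral sequences this column is therefore the abutment,
  and \(\Phi_{2}\) is the isomorphism \(H(\ev)\) of Lemma~\ref{lem:ev}.

  Now naturality gives a commutative diagram of complexes
  \begin{equation*}
    \begin{tikzcd}[row sep=scriptsize, column sep=large]
      0 \dar & 0 \dar \\
      \AB^{*}(X,X_{p}) \dar \rar{\Phi_{1}} & \Hom_{R}(\hHT_{*}(X,X_{p}),I^{*}) \dar \\
      \AB^{*}(X,X_{p-1}) \dar \rar{\Phi_{1}} & \Hom_{R}(\hHT_{*}(X,X_{p-1}),I^{*}) \dar \\
      \AB^{*}(X_{p},X_{p-1}) \dar \rar{\Phi_{1}} & \Hom_{R}(N_{p},I^{*}) \dar \\
      0 & 0
    \end{tikzcd}
  \end{equation*}
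  Its left column is exact by \eqref{eq:ABpair}, and its right column by \eqref{eq:short}.
  We have just seen that the bottom map is a quasi-isomorphism.
  By the five lemma, the middle map is one if the top map is.
  For \(p=r\) the top map goes between zero complexes.
  Descending induction on \(p\) ends at the pair \((X,X_{-1})=(X,\emptyset)\).
\end{proof}

\begin{remark}
  The proof also covers the variant in \cite[Rem.~4.9]{AFP1},
  where \(\kk\) is any field and \((X_{p})\) is any filtration, with finite-dimensional cohomology,
  for which each \(N_{p}\) is zero or Cohen--Macaulay of dimension \(r-p\).
  Such a module has projective dimension at most \(p\), and all its associated primes have height \(p\)
  \cite[Thms.~1.3.3 and~2.1.2]{BH}.
  This implies \eqref{eq:vanish} and the vanishing of \(\Ext_{R}^{q}(N_{p},R)\) for \(q\ne p\).
  It also implies \eqref{eq:short}, since an ideal of height \(>p\) annihilates \(\hHT_{*}(X,X_{p})\).
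  Sections~\ref{sec:morphism} and~\ref{sec:proof} use nothing else about the strata.
\end{remark}

\section{Consequences}
\label{sec:consequences}

\subsection{The cohomology of the Atiyah--Bredon sequence}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
  The first isomorphism is \(\Phi_{2}\).
  The two maps out of \(\HT^{*}(X)\) are the edge homomorphisms to the columns \(E_{2}^{0}\),
  so they correspond under \(\Phi_{2}\).

  For the last claim we need equivariant Poincar\'e duality, compare \cite[pp.~352--353]{AP}.
  Here is the argument.
  Let \(f\colon\CT^{*}(X)\to F\) and \(g\colon F\to\CT^{*}(X)\) be homotopy inverse maps as in (F2).
  We use their reductions modulo \(\m\) to identify \(F/\m F\) with \(H^{*}(X)\).
  The generators of \(F\) have degree at most \(n\), and \(dF\subset\m F\),
  so \(dF\) involves only generators of degree less than \(n\).
  The orientation \(H^{n}(X)\to\kk\) therefore extends to an \(R\)-linear chain map \(o\colon F\to R\).
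  The pairing \((x,y)\mapsto of(gx\cup gy)\) defines a chain map \(F\to\Hom_{R}(F,R)\) of degree \(-n\).
  Modulo \(\m\) it is ordinary Poincar\'e duality, so it is bijective by Nakayama's lemma.
  Hence \(\hHT_{*}(X)\cong\HT^{*}(X)[-n]\).
\end{proof}

\subsection{Partial exactness}

A module \(H\) is a \emph{\(j\)-th syzygy} if it fits into an exact sequence
\(0\to H\to F^{1}\to\dots\to F^{j}\) with all \(F^{s}\) finitely generated and free.
We number the terms of \eqref{eq:AB} starting with \(-1\) for \(\HT^{*}(X)\).
The next result is \cite[Thm.~1.1]{AFP1}.
We claim no novelty for the proof: the first half is from \cite{AFP1},
and the second is that of \cite[Sec.~3]{AFP3} with \(\Ext\) in place of depth.

\begin{theorem}
  For \(j\ge0\), the sequence \eqref{eq:AB} is exact at the positions \(i\le j-2\)
  if and only if \(H=\HT^{*}(X)\) is a \(j\)-th syzygy.
\end{theorem}

\begin{proof}
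  Assume exactness. The case \(j\le1\) is clear because \(M_{0}\) is free.
  For \(j\ge2\), Corollary~\ref{cor:ext} gives \(H=\Hom_{R}(\hHT_{*}(X),R)\)
  and \(\Ext_{R}^{i}(\hHT_{*}(X),R)=0\) for \(1\le i\le j-2\).
  Dualizing the first \(j\) terms of a finite free resolution of \(\hHT_{*}(X)\)
  then shows that \(H\) is a \(j\)-th syzygy.

  Conversely, let \(H\) be a \(j\)-th syzygy. Suppose that the first non-zero cohomology module \(Q\)
  of \eqref{eq:AB} sits at a position \(i\le j-2\).
  The complex \eqref{eq:AB} is the \(E_{1}\)~page of a spectral sequence converging to \(0\):
  take the cone of the identity of \(\CT^{*}(X)\), filter the target by \(\OO\)
  and put the source in column \(-1\).
  Localization at a prime of height at most \(i+1\) kills \(M_{s}\) for \(s\ge i+2\).
  The localized \(E_{2}\)~page then lies in the columns \(i\) and \(i+1\), so it equals \(E_{\infty}=0\).
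  Hence the annihilator of \(Q\) has height at least \(i+2\), and
  \(\Ext_{R}^{q}(Q,R)=0\) for \(q\le i+1\) by \eqref{eq:bass}.

  Since \(M_{s}\) has a finite free resolution of length at most \(s\) and \(H\) is an \((i+2)\)-nd syzygy,
  dimension shifting gives
  \begin{equation*}
    \Ext_{R}^{i-s}(Q,M_{s})=0\quad(0\le s\le i),
    \qquad
    \Ext_{R}^{i+1}(Q,H)=0.
  \end{equation*}
  Let \(P\supset Q\) be the cokernel of the differential ending at position \(i\). The sequence
  \begin{equation*}
    0\to H\to\AB^{0}(X)\to\dots\to\AB^{i}(X)\to P\to0
  \end{equation*}
  is exact, and shifting along it embeds \(\Hom_{R}(Q,P)\) into \(\Ext_{R}^{i+1}(Q,H)=0\).
  This contradicts \(0\ne Q\subset P\).
\end{proof}

\end{document}
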